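# An exact criterion for designing couplings that synchronize identical chaotic systems through prescribed inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study identical chaotic systems whose coupling may act only along prescribed directions, with one transmitted signal for each direction. Under a mild nondegeneracy condition, we give a criterion that is necessary and sufficient for the existence of a coupling with linearly stable synchronous motion, and we find the best transverse exponent. The criterion uses only the uncoupled dynamics. The design needs no integrability condition, and it extends to networks. For a generic system, one scalar signal fed into any one equation gives any desired rate. Several standard models are solved analytically.

PACS: 05.45.Xt

The stability of synchronous chaos [1] under a *given* coupling is well understood. It is governed by the transverse Lyapunov exponents of all invariant measures [2], networks reduce to a master stability equation [3], and the largest exponent can be bounded by convex optimization [4]. Less is known about the design problem posed by Brown and Rulkov [5], which is to find a synchronizing coupling for an arbitrary system when only some couplings can be built. Their answer is an inequality that compares the leading eigenvalue of the time averaged error equation with the mean size of the fluctuations about that average. The inequality is only sufficient, so when it fails one cannot tell whether a design exists.

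The most economical coupling transmits one scalar signal and injects the mismatch along a fixed direction. Peng et al. showed by examples that this can synchronize hyperchaotic systems [6]. Rigorous designs exist when the nonlinearity acts along the injection direction and can be cancelled [7], and when the synchronous state is a fixed point [8]. For general systems the closest results come from contraction theory. Andrieu, Jayawardhana, Praly and Tarbouriech showed that stabilizability of the variational equation is necessary [9,10]. Stabilizability supplies a state dependent gain, which can be used if the response has access to the whole drive state [11]. To transmit a single signal instead, the gain must be a gradient. The sufficient conditions of Refs. [9,10,12] therefore assume an integrability condition on the gain, or a constant metric. Is such an assumption needed?

This paper shows that it is not, for motion on a compact invariant set and constant injection directions. We prove that every gain can be imitated by a gradient, using three short waves that the motion of the drive turns into fast oscillations. The result is an exact criterion. A memoryless coupling with one signal per input does as well, in rate, as any scheme that uses the same inputs.

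We model the drive and the response by

$$\dot x=F(x),\qquad \dot y=F(y)+B\,[h(x)-h(y)]. \tag{1}$$

Here $x,y\in\mathbb R^d$, $d\ge2$, and $F$ is smooth ($C^\infty$). The drive moves on a compact invariant set $\Omega$. The constant $d\times m$ matrix $B$ is prescribed, and its nonzero columns are the available inputs. The signal $h:\mathbb R^d\to\mathbb R^m$ is to be designed. A linear signal $h=K_0x$ gives the linearized coupling of Ref. [5], with $DE(0)=BK_0$. Periodic forcing is treated below.

We also consider networks $\dot x_i=F(x_i)-\sum_jL_{ij}Bh(x_j)$, where $L$ is a graph Laplacian. In both cases transverse perturbations obey [3]

$$\dot w=[A(x)-\sigma B\,Dh(x)]\,w,\qquad A\equiv DF, \tag{2}$$

along a trajectory $x(t)$ in $\Omega$. For Eq. (1), $w=y-x$ and $\sigma=1$. For a network, $\sigma$ runs over the nonzero eigenvalues of $L$. If the graph has a spanning tree, the zero eigenvalue is simple and the others have positive real part. Jordan blocks of $L$ only contribute polynomial factors in $t$.

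For a matrix function $M(x)$, let $U_M(t,x)$ be the fundamental matrix of $\dot w=M(x(t))w$ along the trajectory that starts at $x$. As in Ref. [5], linear stability means that $U_M(t,x)\to0$ for every $x\in\Omega$. The decay is then uniform and exponential. Indeed, finitely many open sets cover $\Omega$, on each of which $\|U_M\|<1/2$ at some fixed time, and these estimates can be concatenated.

The criterion uses the adjoint of the uncoupled variational equation,

$$\dot p=-A(x(t))^{\mathsf T}p. \tag{3}$$

Call a nonzero solution *hidden on* $[0,T]$ if $B^{\mathsf T}p(t)=0$ throughout that interval. Define

$$N(T)=\sup\frac{|p(0)|}{|p(T)|},\qquad \lambda_*=\inf_{T>0}\frac{\ln N(T)}{T}. \tag{4}$$

The supremum is over all solutions hidden on $[0,T]$, along all trajectories in $\Omega$. If there are none, then $N(T)=0$ and $\lambda_*=-\infty$.

We use one nondegeneracy condition.

**(H)** $\Omega$ contains finitely many fixed points. Along each nonconstant trajectory in $\Omega$, the times at which $F$ is parallel to a column of $B$ have measure zero.

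For analytic $F$, the second part can fail only if a column of $B$ is parallel to the line through two fixed points in $\Omega$. The reason is that the component of $F$ normal to the column is analytic in $t$. If it vanishes on a set of positive measure, the trajectory is a bounded straight segment, and the ends of that segment are fixed points.

**Theorem.** *(a) Suppose that for every $x\in\Omega$ and every sufficiently small $w(0)$, some input $u(t)$ in $\dot y=F(y)+Bu$ achieves*

$$|w(t)|\le Ce^{\lambda t}|w(0)|\qquad(t\ge0), \tag{5}$$

*with fixed $C$ and $\lambda$. Then $\lambda\ge\lambda_*$. The same conclusion holds if all solutions of Eq. (2), for some $h$ and $\sigma$, satisfy Eq. (5).*

*(b) Assume (H). Let $\lambda>\lambda_*$, and let $\Sigma$ be any compact subset of $\{\operatorname{Re}\sigma>0\}$. There are a smooth signal $h$ and a constant $C$ such that every solution of Eq. (2) satisfies Eq. (5), for all trajectories in $\Omega$ and all $\sigma\in\Sigma$.*

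*Consequently, under (H), a signal that gives linearly stable synchronization exists if and only if*

$$N(T)<1\quad\text{for some }T>0. \tag{6}$$

Part (b) is the main result. If the Brown–Rulkov inequality holds along all trajectories in $\Omega$ for some $DE(0)=BK_0$, then part (a) shows that Eq. (6) holds too. If Eq. (6) fails, no coupling through $B$ gives uniform exponential synchronization, even with memory and access to the full state. The criterion does not involve the network. Since $\Sigma$ is arbitrary, the eigenratio of the Laplacian [13] does not limit synchronizability once $h$ may be designed.

*Proof of (a).* Let $p$ be hidden on $[0,T]$. Since $\dot w=Aw+Bu+O(|w|^2)$, Eqs. (3) and (5) give

$$p(0)\cdot w(0)=p(T)\cdot w(T)+O(|w(0)|^2).$$

Take $w(0)=\epsilon p(0)$ and let $\epsilon\to0$. Then $|p(0)|\le Ce^{\lambda T}|p(T)|$. Hence $N(T)\le Ce^{\lambda T}$ for all $T$, and $\lambda_*\le\lambda$. For Eq. (2) the argument is the same, with no remainder. ∎

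The design in part (b) has two stages. The first finds a gain $K(x)$ that need not be a gradient. This stage is a version of known results in linear control theory. Stabilization over compact flows is studied in Ref. [14], and Eq. (7) below is the weak observability inequality of Ref. [15], where a rate formula like Eq. (4) also appears. We include a short proof.

**Lemma 1.** *If $\lambda>\lambda_*$, there are a smooth $m\times d$ matrix $K(x)$ and constants $C,\kappa>0$ such that $\|U_{A-\sigma BK}(t,x)\|\le Ce^{(\lambda-\kappa)t}$ for $x\in\Omega$, $\sigma\in\Sigma$ and $t\ge0$.*

*Proof.* Replacing $A$ by $A-\lambda I$ multiplies $N(T)$ by $e^{-\lambda T}$. We may therefore take $\lambda=0$ and fix $T$ and $\gamma$ with $N(T)^2<\gamma<1$. For some $\rho>0$, all solutions of Eq. (3) over $\Omega$ satisfy

$$|p(0)|^2\le\gamma|p(T)|^2+\rho\int_0^T|B^{\mathsf T}p|^2\,ds. \tag{7}$$

Otherwise there would be counterexamples with $|p(T)|=1$ and $\rho\to\infty$. By compactness a subsequence would converge to a hidden solution with $|p(0)|^2\ge\gamma$, contradicting $N(T)^2<\gamma$.

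For $x$ near $\Omega$, define a smooth positive definite matrix $W(x)$ by

$$p(0)^{\mathsf T}W(x)\,p(0)=\frac1{\rho T}\int_0^T\Big[|p(s)|^2+\rho\,(T-s)|B^{\mathsf T}p(s)|^2\Big]ds,$$

where $p$ solves Eq. (3) along the trajectory from $x$. Along a trajectory in $\Omega$, Eq. (7) gives

$$\begin{aligned}
\rho T\frac{d}{dt}\big(p^{\mathsf T}Wp\big)&=|p(t+T)|^2-|p(t)|^2+\rho\int_t^{t+T}|B^{\mathsf T}p|^2ds-\rho T|B^{\mathsf T}p(t)|^2\\
&\ge(1-\gamma)|p(t+T)|^2-\rho T|B^{\mathsf T}p(t)|^2 .
\end{aligned}$$

The ratio $|p(t+T)|/|p(t)|$ is bounded below, because $A$ is bounded on $\Omega$. Thus, for some $c>0$,

$$AW+WA^{\mathsf T}-\dot W-BB^{\mathsf T}\le-cI\quad\text{on }\Omega .$$

Let $\sigma_0=\min_\Sigma\operatorname{Re}\sigma$ and $K=B^{\mathsf T}W^{-1}/(2\sigma_0)$ near $\Omega$, and extend $K$ smoothly to $\mathbb R^d$. For $\dot w=(A-\sigma BK)w$ and $z=W^{-1}w$,

$$\frac{d}{dt}\big(w^*W^{-1}w\big)=z^*\Big[AW+WA^{\mathsf T}-\dot W-\frac{\operatorname{Re}\sigma}{\sigma_0}BB^{\mathsf T}\Big]z\le-c|z|^2 .$$

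Since $W$ and $W^{-1}$ are bounded on $\Omega$, $w$ decays exponentially and uniformly. ∎

The second stage replaces $K$ by a gradient. A generic $K$ is not uniformly close to any gradient, so we approximate the fundamental matrix instead. Fix a time $\tau>0$. By a *family* we mean a polynomial in $\sigma$ whose coefficients are real smooth $d\times d$ matrix functions of $x$. For two families, set

$$\Delta(M,M')=\max_{x\in\Omega,\ \sigma\in\Sigma}\|U_M(\tau,x)-U_{M'}(\tau,x)\| .$$

Call a family $G$ *realizable* if, for every family $M$ and every $\eta>0$, some smooth real $h$ satisfies

$$\Delta(M-\sigma B\,Dh,\;M-G)<\eta .$$

Only the values of $G$ on $\Omega$ matter. We use three rules.

(R1) Every family $\sigma B\,Dh$ is realizable. This is immediate.

(R2) A sum of realizable families is realizable. First choose $h_1$ to replace $G_1$, with background $M-G_2$. Then choose $h_2$ to replace $G_2$, with background $M-\sigma B\,Dh_1$. By the triangle inequality, $h_1+h_2$ replaces $G_1+G_2$.

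(R3) If the $G_j$ are realizable and $\Delta(M-G_j,M-G)\to0$ for each $M$, then $G$ is realizable. By Gronwall's inequality, this applies whenever $\int_0^\tau\|G_j-G\|\,dt\to0$ uniformly over trajectories in $\Omega$ and over $\Sigma$.

The next lemma is the key step. The use of resonant oscillations to generate iterated Lie brackets comes from Ref. [16], and the addition of waves on successively finer scales comes from Nash [17]. Here the waves are static functions of the state, and they must form a gradient. From now on $b$ is a column of $B$, and a scalar signal is placed in the corresponding component of $h$.

**Lemma 2.** *Let $\ell$ be a constant row vector with $\ell b=0$. Let $f$ be a real smooth function with compact support in $\{x:\ell F(x)\ne0\}$. Then $\sigma f\,b\ell$ is realizable.*

*Proof.* We first show by induction on odd $n\ge3$ that $G=\sigma^nf\,b\ell$ is realizable for every such $f$.

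Choose a smooth cutoff $\chi$ that equals 1 on the support of $f$ and has compact support in $\{\ell F\ne0\}$. Choose a row vector $\xi$ with

$$\xi b=1,\qquad|\xi F|>3|\ell F|\ \text{ on }\operatorname{supp}\chi . \tag{8}$$

To obtain it, add a large multiple of $\ell$ to any row with $\xi b=1$. For small $\delta>0$ define the phases $\theta=\xi x/\delta^3$ and $\psi=\ell x/\delta^3$, and the scalar signal

$$h_\delta=\delta\chi\,\big[(\xi F)\cos\theta+((\xi+\ell)F)\cos(\theta+\psi)\big].$$

Set

$$G_\delta=\sigma b\,Dh_\delta+
\begin{cases}
\sigma b\,D(4\delta f\sin\psi),&n=3,\\
4\sigma^{n-2}\delta^{-2}f\cos\psi\;b\ell,&n>3.
\end{cases}$$

For each fixed $\delta$ this family is realizable by (R1), (R2) and, when $n>3$, the induction hypothesis applied to $4\delta^{-2}f\cos\psi$. In both cases $G_\delta=\delta^{-2}bP+O(\delta)$, where $P$ is the row vector

$$P=-\sigma\chi\big[(\xi F)\sin\theta\;\xi+((\xi+\ell)F)\sin(\theta+\psi)\,(\xi+\ell)\big]+4\sigma^{n-2}f\cos\psi\;\ell .$$

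All error terms are uniform on $\Omega\times\Sigma$.

Now regard $x$, $\theta$ and $\psi$ as independent variables. Let $\langle\cdot\rangle$ be the average over both angles, and let

$$\mathcal D=(\xi F)\,\partial_\theta+(\ell F)\,\partial_\psi .$$

Along a trajectory, $d/dt=\delta^{-3}\mathcal D+F\cdot\nabla_x$. By Eq. (8), $i\,\xi F+j\,\ell F\neq0$ on $\operatorname{supp}\chi$ for all integer pairs $(i,j)\ne(0,0)$ with $|i|,|j|\le3$. Hence $\mathcal D$ is invertible on trigonometric polynomials of zero mean and of degree at most 3 in each angle, with smooth coefficients supported in $\operatorname{supp}\chi$. Every use of $\mathcal D^{-1}$ below is of this kind.

First,

$$Q\equiv\mathcal D^{-1}P=\sigma\chi\big[\cos\theta\;\xi+\cos(\theta+\psi)\,(\xi+\ell)\big]+4\sigma^{n-2}\frac f{\ell F}\sin\psi\;\ell .$$

Thus

$$q\equiv Qb=\sigma\chi\,[\cos\theta+\cos(\theta+\psi)],\qquad Pb=\mathcal Dq .$$

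The function $\mathcal Dq$ contains only $\sin\theta$ and $\sin(\theta+\psi)$, and neither occurs in $Q$. So $\langle(\mathcal Dq)Q\rangle=0$, and we may define $Y=\mathcal D^{-1}[(\mathcal Dq)Q]$. Two integrations by parts give

$$\langle(\mathcal Dq)Y\rangle=-\langle q(\mathcal Dq)Q\rangle=\tfrac12\langle q^2P\rangle .$$

We have

$$q^2=\sigma^2\chi^2\big[1+\tfrac12\cos2\theta+\tfrac12\cos(2\theta+2\psi)+\cos(2\theta+\psi)+\cos\psi\big],$$

whose only harmonic in common with $P$ is $\cos\psi$. Therefore

$$\langle(\mathcal Dq)Y\rangle=\sigma^n\chi^2f\,\ell=\sigma^nf\,\ell . \tag{9}$$

This allows us to define

$$Z=\mathcal D^{-1}\big[\sigma^nf\ell-(\mathcal Dq)Y\big],\qquad S=I-\delta\,bQ+\delta^2\,bY+\delta^3\,bZ .$$

Along any trajectory in $\Omega$,

$$\begin{aligned}
\dot S&=-\delta^{-2}bP+\delta^{-1}b(\mathcal Dq)Q-b(\mathcal Dq)Y+G+O(\delta),\\
-G_\delta S&=-\delta^{-2}bP+\delta^{-1}b(\mathcal Dq)Q-b(\mathcal Dq)Y+O(\delta).
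\end{aligned}$$

Since $S=I+O(\delta)$, it follows for any fixed family $M$ that

$$\dot S=(M-G_\delta)S-S(M-G)+O(\delta).$$

The substitution $w=Sv$ therefore turns $\dot w=(M-G_\delta)w$ into $\dot v=[M-G+O(\delta)]v$. Hence $\Delta(M-G_\delta,M-G)=O(\delta)$, and $G$ is realizable by (R3). This completes the induction.

It remains to pass from odd powers $n\geq3$ to $\sigma$ itself. Enclose $\Sigma$ in a closed disk that is centered on the real axis and lies in the open right half plane. Squaring maps this disk onto a closed Jordan domain that does not contain 0. By Runge's theorem, polynomials $r_j(z)$ converge uniformly to $1/z$ on that domain. By symmetry their coefficients may be taken real. The families $\sigma^3r_j(\sigma^2)f\,b\ell$ are realizable by (R2), and they converge uniformly to $\sigma f\,b\ell$. Now apply (R3). ∎

For drive/response coupling, where $\Sigma=\{1\}$, only the explicit case $n=3$ is needed.

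**Lemma 3.** *Under (H), $\sigma BK$ is realizable for every smooth $m\times d$ matrix $K(x)$.*

*Proof.* By (R2) it suffices to realize $\sigma bk$ for one column $b$ and a smooth row $k(x)$. Let $F_\perp$ be the component of $F$ orthogonal to $b$. Let $\zeta$ be a smooth nonincreasing function on $[0,\infty)$ that equals 1 near 0 and vanishes on $[1,\infty)$. We enlarge the class of $k$ in four steps.

(i) *Suppose $kb\equiv0$ and $k$ has compact support in $\{F_\perp\ne0\}$.* Near each point of the support, the rows that annihilate $b$ have a constant basis $\ell_1,\dots,\ell_{d-1}$ with every $\ell_iF\ne0$. A partition of unity then writes $k$ as a finite sum of terms $f\ell$ covered by Lemma 2.

(ii) *Suppose $kb\equiv0$ and $k$ vanishes at the fixed points in $\Omega$.* Cutting off away from $\Omega$, we may assume that $k$ has compact support. Then $k_j=[1-\zeta(j|F_\perp|^2)]\,k$ is covered by (i). The integrals

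$$\int_0^\tau|k-k_j|\,dt=\int_0^\tau\zeta(j|F_\perp|^2)\,|k|\,dt$$

are continuous functions of the initial point in $\Omega$, and they decrease with $j$. Their limit is zero at the fixed points because $k=0$ there, and it is zero elsewhere by (H). By Dini's theorem the convergence is uniform, so (R3) applies.

(iii) *Suppose only that $kb\equiv0$.* Near each fixed point $x_a\in\Omega$ write $x-x_a=u\,b/|b|+z$ with $z\perp b$, and put

$$g_a(x)=[k(x_a)z]\;\zeta(u^2/r^2)\,\zeta(|z|^2/\eta^2).$$

Fix $r$ so small that, for $\eta\le r$, the support of $g_a$ contains no other fixed point of $\Omega$. Then $Dg_a(x_a)=k(x_a)$, and $Dg_a\,b=O(\eta)$ uniformly. Let

$$k'=k-\sum_aDg_a,\qquad k''=k'-(k'b)\,b^{\mathsf T}/|b|^2 .$$

The row $k''$ is covered by (ii), and $k=\sum_aDg_a+k''+O(\eta)$. Apply (R1) and (R2), and then (R3) as $\eta\to0$.

(iv) *Let $k$ be arbitrary.* Integrating $kb$ along lines parallel to $b$ gives a smooth $h_0$ with $Dh_0\,b=kb$. Then $k-Dh_0$ is covered by (iii), and (R1) and (R2) finish the proof. ∎

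*Proof of (b).* Take $K$, $C$ and $\kappa$ from Lemma 1, and choose $\tau$ with $Ce^{-\kappa\tau}\le\frac12$. Lemma 3, with $M=A$, gives an $h$ such that

$$\Delta(A-\sigma B\,Dh,\;A-\sigma BK)<\tfrac12e^{\lambda\tau}.$$

Therefore $\|U_{A-\sigma BDh}(\tau,x)\|\le e^{\lambda\tau}$ on $\Omega\times\Sigma$. Since $\Omega$ is invariant, this bound can be iterated, and Eq. (5) follows. ∎

The theorem also holds for a periodically forced system $F(x;t)$, with $A=\partial F/\partial x$ and a signal $h(x;t)$ of the same period. To see this, represent the forcing phase by a point that rotates on a circle in two extra coordinates. The extended field never vanishes on $\Omega$ and is never parallel to an input, so (H) is automatic. Part (a) and Lemma 1 apply to the $d\times d$ matrix $A$ without change. Apply Lemma 3 in the extended space to $A$, $B$ and $K$ padded with zeros. The resulting matrices are block triangular, so the upper left block of $U$ is the fundamental matrix we need.

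Some condition on fixed points is unavoidable. In cylindrical coordinates take $\dot r=1-r$, $\dot\phi=z$, $\dot z=-z$ and $b=e_z$. Let $\Omega$ be the circle of fixed points $r=1$, $z=0$. The hidden solutions are radial, and $\lambda_*=-1$. Yet at a maximum of any $h$ on the circle, the tangent vector is a null vector of $A-b\,Dh$. No signal gives linear stability.

For most systems the criterion is met with a single input.

**Corollary.** *Fix $b\ne0$. For a residual set of smooth vector fields $F$, every compact invariant set satisfies (H) and has $\lambda_*=-\infty$. One scalar signal then synchronizes it at any prescribed rate, on any given network with a spanning tree.*

*Proof.* The argument is of a kind standard in observability theory [18]. Define $b_0=b$ and $b_{j+1}=Db_j\,F-Ab_j$. Equation (3) gives $\frac d{dt}(p\cdot b_j)=p\cdot b_{j+1}$. If the $b_j$ span $\mathbb R^d$ at every point, there are consequently no hidden solutions.

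The spanning condition also implies the second part of (H). Suppose that zeros of $F_\perp(x(t))$ accumulate at a time $t_0$ on a nonconstant trajectory. Then $b=\beta(t)F(x(t))$ to infinite order at $t_0$, for some smooth scalar $\beta$. Since $(d/dt-A)F=0$, we get $b_j=\beta^{(j)}F$ at $t_0$. All the $b_j$ would then be parallel, which is a contradiction.

We now use Thom's transversality theorem [19]. It states that, for a residual set of $F$ in the Whitney topology, the jets of $F$ avoid any given finite union of submanifolds of codimension greater than $d$. We have

$$b_j=-D^jF(F,\dots,F,b)+\text{terms with derivatives of order less than }j .$$

Where $F\ne0$, the map from jets to $(b_1,\dots,b_{2d-1})$ is therefore a submersion. Modulo $b$, these vectors form a $(d-1)\times(2d-1)$ matrix, and rank deficiency has codimension $d+1$.

Where $F=0$ we have $b_j=(-A)^jb$. The condition that $F=0$ and $\det A\cdot\det(b,Ab,\dots,A^{d-1}b)=0$ also has codimension $d+1$. So for a residual set of $F$ the $b_j$ span everywhere and all fixed points are isolated. ∎

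The number of positive Lyapunov exponents plays no role in this statement.

As a first example we take the Ott–Sommerer model [20] in the form analyzed in Ref. [5],

$$\begin{aligned}
\dot X&=V_X,&\dot V_X&=-\nu V_X+4X(1-X^2)+Y^2+f_0\sin\omega t,\\
\dot Y&=2V_Y,&\dot V_Y&=-\nu V_Y-2Y(X-X_0)-4kY^3,
\end{aligned}$$

with $f_0\neq0$. As in that paper, $\Omega$ lies in the invariant plane $Y=V_Y=0$. All the couplings tried there use at least two signals. We use one, applied as the same force in both velocity equations, so that $b=(0,1,0,1)^{\mathsf T}$ in the order $(X,V_X,Y,V_Y)$. Equation (3) gives

$$\ddot p_2-\nu\dot p_2=4(1-3X^2)\,p_2,\qquad \ddot p_4-\nu\dot p_4=-4(X-X_0)\,p_4 .$$

A hidden solution has $p_4=-p_2$, and hence

$$(1-3X^2+X-X_0)\,p_2=0 .$$

The function $X(t)$ is analytic, and the forcing prevents it from being constant. So $p_2=p_4=0$, and then $p_1=p_3=0$. Thus $\lambda_*=-\infty$, and one force synchronizes all of $\Omega$ at any desired rate. If the force enters only the $V_X$ equation, the hidden solutions are exactly those with $p_1=p_2=0$. Then $\lambda_*$ is the largest growth rate normal to the plane, and no coupling helps when the plane is unstable.

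Next consider the Rössler system

$$\dot x_1=-x_2-x_3,\qquad\dot x_2=x_1+ax_2,\qquad\dot x_3=\beta+x_3(x_1-c),$$

with positive parameters and $b=e_1$. For the signal $h=x_1$ and the usual parameters, the master stability function is found numerically to be negative only on a bounded interval [3]. Setting $p_1\equiv0$ in Eq. (3) gives

$$p_2=-x_3p_3,\qquad\dot p_2=-ap_2,\qquad\dot p_3=-(x_1-c)p_3 .$$

Differentiating the first relation yields $(\beta+ax_3)p_3=0$. If $p_3\ne0$, then $x_3\equiv-\beta/a$. This forces $x_1\equiv a+c$ and $x_2\equiv\beta/a$, which contradicts $\dot x_2=a+c+\beta>0$. Hence $\lambda_*=-\infty$. There are at most two fixed points, and they lie on a line with direction $(a,-1,1)$, so (H) holds. Every Rössler network with a spanning tree can therefore be synchronized at any rate through the first equation alone.

The best exponent can also be finite. Take the Lorenz system

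$$\dot x_1=s(x_2-x_1),\qquad\dot x_2=rx_1-x_2-x_1x_3,\qquad\dot x_3=x_1x_2-\beta x_3,$$

with positive parameters, $\beta\ne2s$, $b=e_2$, and $\Omega$ containing the origin. No two fixed points differ by a multiple of $e_2$, so (H) holds. Setting $p_2\equiv0$ gives $sp_1+x_1p_3=0$ and $\dot p_3=\beta p_3$. Differentiating the first relation yields $(\beta-2s)x_1p_3=0$. Every hidden solution is thus a multiple of $e^{\beta t}e_3$, and this solution is hidden at the origin. Hence $\lambda_*=-\beta$ exactly.

Finally, nonlinear signals can succeed where every constant $DE(0)=bK_0$ fails. Let

$$\dot x_1=x_1+x_2^2-1,\qquad\dot x_2=x_1,\qquad b=e_2,$$

and let $\Omega$ contain the fixed points $(0,\pm1)$. For $K_0=(k_1,k_2)$, the two linearizations have trace $1-k_2$, and their determinants sum to $-2k_2$. They cannot both be stable. On the other hand, a hidden solution would require $x_2\equiv0$ on an interval, which the equations forbid. Condition (H) holds because the system is analytic and a trajectory with constant $x_1$ is a fixed point. So $\lambda_*=-\infty$.

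In summary, Eq. (6) decides whether identical systems can be synchronized through prescribed inputs, and $\lambda_*$ is the infimum of the attainable transverse exponents. One signal per input is enough to approach it, along all trajectories of the invariant set at once and on any given network with a spanning tree.

We end with the effects of noise and nonlinearity on Eq. (1). Suppose $\lambda_*<0$, take $h$ from part (b) with $\lambda<0$, and choose $\tau$ so that $\|U_{A-BDh}(\tau,x)\|\le\frac12$ on $\Omega$. Add noise of amplitude at most $\epsilon$ to the transmitted signal. For small $|w(0)|$ and $\epsilon$, Gronwall's inequality gives

$$|w(\tau)|\le\tfrac12|w(0)|+C_1\big(|w(0)|^2+\epsilon\big),$$

uniformly on $\Omega$. Small errors therefore decay exponentially to a level of order $\epsilon$, and no unstable orbit in $\Omega$ causes bursts away from synchrony when $\epsilon$ is small enough.

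The guarantee is local, like that of Ref. [5]. Our bound $C_1$ grows as the waves in $h$ get shorter, so the guaranteed basin and noise tolerance may be small. The signal may also depend on all the state variables of the system that emits it. We have not solved the design problem in which the measured variables and the inputs are both restricted.

**References**

[1] H. Fujisaka and T. Yamada, Prog. Theor. Phys. **69**, 32 (1983); L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

[2] P. Ashwin, J. Buescu and I. Stewart, Nonlinearity **9**, 703 (1996).

[3] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

[4] H. Oeri and D. Goluskin, Nonlinearity **36**, 5378 (2023).

[5] R. Brown and N. F. Rulkov, Phys. Rev. Lett. **78**, 4189 (1997).

[6] J. H. Peng, E. J. Ding, M. Ding and W. Yang, Phys. Rev. Lett. **76**, 904 (1996).

[7] G. Grassi and S. Mascolo, IEEE Trans. Circuits Syst. I **44**, 1011 (1997).

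[8] Z. Duan, G. Chen and L. Huang, "Analysis and control of network synchronizability," arXiv:0706.2901.

[9] V. Andrieu, B. Jayawardhana and L. Praly, IEEE Trans. Autom. Control **61**, 3396 (2016).

[10] V. Andrieu, B. Jayawardhana and S. Tarbouriech, "Some results on exponential synchronization of nonlinear systems (long version)," arXiv:1605.09679, Theorems 1–3.

[11] I. R. Manchester and J.-J. E. Slotine, IEEE Trans. Autom. Control **62**, 3046 (2017).

[12] M. Giaccagli, S. Zoboli, D. Astolfi, V. Andrieu and G. Casadei, "Synchronization in networks of nonlinear systems: contraction analysis via Riemannian metrics and deep-learning for feedback estimation," hal-03801100.

[13] M. Barahona and L. M. Pecora, Phys. Rev. Lett. **89**, 054101 (2002).

[14] R. Johnson and M. Nerurkar, Mem. Amer. Math. Soc. **136**, no. 646 (1998).

[15] E. Trélat, G. Wang and Y. Xu, "Characterization by observability inequalities of controllability and stabilization properties," arXiv:1811.01543; for periodic systems, Y. Xu, arXiv:2010.12137.

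[16] J. Kurzweil and J. Jarník, Results Math. **14**, 125 (1988); W. Liu, SIAM J. Control Optim. **35**, 1989 (1997).

[17] J. Nash, Ann. Math. **60**, 383 (1954).

[18] J.-P. Gauthier and I. Kupka, *Deterministic Observation Theory and Applications* (Cambridge University Press, 2001).

[19] M. Golubitsky and V. Guillemin, *Stable Mappings and Their Singularities* (Springer, New York, 1973), Chap. II.

[20] E. Ott and J. C. Sommerer, Phys. Lett. A **188**, 39 (1994).
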